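\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DDet}{\operatorname{Det}}
\newcommand{\End}{\operatorname{End}}
\providecommand{\scalar}[1]{\left\langle#1\right\rangle}

\title{A Classification of Matsumoto--Yor Properties in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Matsumoto--Yor (MY) property says that $f(X+Y)$ and $f(X)-f(X+Y)$ are independent when $f$ is the inversion of a symmetric cone and $X$, $Y$ are suitable independent GIG and Wishart variables. Its known multivariate converses take the cone and the map as given. The problem in which $f$ is also unknown was studied by Koudou and Vallois on the half-line.

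We solve this problem in $\RR^n$ for smooth embeddings $f$, with no cone or algebra given in advance. The densities are assumed to be continuous, and that of $Y$ to be $C^2$ near one strict local maximum. Every solution is a product of one-dimensional solutions and of solutions attached to a simple Euclidean Jordan algebra and one of its representations. If the support of $Y$ is a proper convex cone, then continuity and positivity of the densities inside their supports suffice, and the cone has to be symmetric. The main step is the solution of a functional equation with four unknown functions and an unknown map.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ and $Y$ be independent random variables and put
\begin{align}\label{UV}
U=f(X+Y),\qquad V=f(X)-f(X+Y).
\end{align}
\citet{MY01} discovered that $U$ and $V$ are independent for $f(x)=1/x$ when $X$ has a generalized inverse Gaussian (GIG) law and $Y$ has a matching gamma law. \citet{LW00} showed that no other non-degenerate laws on $(0,\infty)$ have this property. They also carried both statements over to positive definite matrices, the second one under a smoothness assumption, and they pointed to symmetric cones as the proper setting. \citet{Kol17} then proved the converse on every irreducible symmetric cone, for continuous positive densities.

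In these results the Jordan algebra and its inversion belong to the data, and only the laws are sought. One would like to know whether symmetric cones are merely a setting in which the computation works, or whether the independence itself produces them. This means treating the map $f$ and the supports as unknowns too.

In dimension one the question was raised by \citet{KV12}, for decreasing bijections of $(0,\infty)$. Under regularity assumptions, which include a power series expansion of $1/f'$, they arrived at four families of maps, connected with the GIG, Kummer and beta laws. Related maps of two real variables were later studied through the Yang--Baxter equation \citep{SU24} and through planar webs \citep{Gyo26}. In higher dimensions the work known to us, for instance \citep{MW06,Kou12,LPW26}, concerns maps given by explicit formulas.

In the present paper we classify the triples $(f,X,Y)$ in $\RR^n$. We assume that $f$ is a smooth embedding of a connected open set, that both densities are continuous, and that the density of $Y$ is $C^2$ near a strict local maximum. Theorem \ref{main} states that, in suitable affine coordinates, the triple is then a product of one-dimensional triples and of triples of the form
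\begin{align}\label{intro}
f(t,\xi)=\left(t^{-1},\phi(t)^{-1}\xi\right),\qquad X=\left(T,\phi(T)^{1/2}G_1\right),\qquad Y=\left(Z,\phi(Z)^{1/2}G_2\right).
\end{align}
Here $t$ ranges over the cone of a simple Euclidean Jordan algebra, $\phi$ is a representation of this algebra on a Euclidean space (possibly $\{0\}$), $T$ is GIG, $Z$ is Wishart, and $G_1$, $G_2$ are standard Gaussian vectors. Thus the cone, the algebra, the map and the laws are all consequences of the independence of $U$ and $V$. Theorem \ref{cone} needs neither differentiability of the densities nor any condition at the boundary, provided that the support of $Y$ is a proper convex cone. It shows that \emph{such a cone carries an MY property, for some smooth embedding $f$, if and only if it is symmetric}.

The closest result in spirit is that of \citet{LW11}, who derived a Jordan structure from a quadratic regression condition. Our method is different. We regard the coordinate fields of $x$ and of $f(x)$ as two abelian subalgebras of one Lie algebra of vector fields, as is done for tube realizations by \citet{FK11}. After one-dimensional factors are removed, we show that all these fields are polynomials of degree at most two, which parallels a theorem on Siegel domains \citep{KMO70}. The Jordan product then appears as in the Tits--Kantor--Koecher construction \citep{McC04}. The proof of Theorem \ref{cone} takes another route and relies on order-theoretic theorems of Noll and Sch\"affer and of Walsh.

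Section \ref{secJ} collects the facts on Jordan algebras and cones that we need. In Sect. \ref{secB} we describe the solutions and verify the direct property. The functional equation is solved in Sect. \ref{secF}, and the two classification theorems are stated and proved in Sect. \ref{secM}. Section \ref{secC} discusses consequences and the cases that remain open.

\section{Jordan Algebras and Symmetric Cones}\label{secJ}
All vector spaces are finite-dimensional, and real unless stated otherwise. For the algebraic facts below see \citep{FK94,McC04}. In a commutative algebra we write $L(x)z=xz$,
\begin{align*}
P(x,z)=L(x)L(z)+L(z)L(x)-L(xz),\qquad P(x)=P(x,x).
\end{align*}
Directly from the definition,
\begin{align}\label{Pop}
P(v,x)w=L(vw)x+[L(v),L(w)]x.
\end{align}
The algebra is a \emph{Jordan algebra} if $L(x)$ commutes with $L(x^2)$ for all $x$. No unit is assumed. A Jordan algebra is power associative and satisfies $P(P(x)z)=P(x)P(z)P(x)$ and
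\begin{align}\label{der}
[[L(u),L(v)],L(w)]=L\big(u(vw)-v(uw)\big).
\end{align}
If there is a unit, the derivative of $t\mapsto t^{-1}$ is $-P(t)^{-1}$.

If $P(y)$ is bijective for some $y$, then there is a unit and $y$ is invertible. Indeed, the subalgebra generated by $y$ contains an idempotent $e$ with $ey^k=y^k$ for large $k$. Hence $P(y)^k=P(e)P(y^k)P(e)$, and the Peirce projection $P(e)$ is the identity. For such $y$ the \emph{isotope} with product $u\circ v=P(u,v)y$ is a Jordan algebra. Its unit is $y^{-1}$, its multiplication operators are $P(u,y^{-1})P(y)$, and its inversion is $t\mapsto P(y)^{-1}t^{-1}$.

A \emph{representation} of a Jordan algebra $J$ is a linear map $\phi\colon J\to\End(W)$ with $\phi(t^2)=\phi(t)^2$. It satisfies $\phi(P(t)z)=\phi(t)\phi(z)\phi(t)$. It is \emph{unital} if it sends the unit $e$ to the identity $I$, and then $\phi(t^{-1})=\phi(t)^{-1}$.

A unital Jordan algebra is \emph{Euclidean} if all $L(x)$ are self-adjoint for some scalar product. The interior $\Omega$ of its set of squares is a \emph{symmetric cone}, and the algebra is a direct sum of simple ones. Let $J$ be simple Euclidean of rank $r$, with scalar product $\tr(tz)$. We use $\det$ for the Jordan determinant and $\DDet$ for the determinant of an endomorphism. For a unital representation $\phi$ and invertible $t$, $t+z$,
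\begin{align}\label{dets}
\begin{gathered}
\DDet P(t)=(\det t)^{2\dim J/r},\qquad \DDet\phi(t)=(\det t)^{\dim W/r},\\
\det\left(t^{-1}-(t+z)^{-1}\right)=\frac{\det z}{\det t\,\det(t+z)}.
\end{gathered}
\end{align}
The set of invertible elements has $r+1$ components, distinguished by the number of negative eigenvalues. Two of them are $\pm\Omega$. A linear form $\tau$ on $J$ which is \emph{associative}, meaning that $\tau((uv)w)=\tau(u(vw))$, is a multiple of $\tr$.

An open convex cone $C$ is \emph{proper} if $\bar C$ contains no line. It defines an order: $x\le s$ if $s-x\in\bar C$. A set $D$ is an \emph{upper set} if $D+\bar C\subset D$. A proper cone is in a unique way a product of indecomposable cones, and the identity component of its linear automorphism group preserves each factor. On a symmetric cone, inversion reverses the order.

\begin{theorem}\label{order}
Let $C$ be an indecomposable proper open convex cone of dimension at least two.
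\begin{itemize}
\item[(i)] Every order isomorphism between two upper sets is affine.
\item[(ii)] If there is a bijection $f\colon C\to C$ such that $x\le s$ is equivalent to $f(s)\le f(x)$, then $C$ is symmetric.
\end{itemize}
\end{theorem}
Part (i) goes back to \citet{NS78}. In this form it follows from \citep[Theorem 1.1]{LGI21}, because every extreme ray of $\bar C$ lies in the span of the others. Part (ii) is due to \citet{Wal20}. Theorem \ref{order} is used only in the proof of Theorem \ref{cone}.

\section{Wishart, GIG and Related Distributions}\label{secB}
Let $D$ and $C$ be non-empty open subsets of a vector space $E$, with $D$ connected and $D+C\subset D$. Let $f\colon D\to E$ be a \emph{smooth embedding}, that is, an injective $C^\infty$ map with invertible derivative $f'$. Let $X$ and $Y$ be independent, with densities $\rho_X$ and $\rho_Y$ which are positive and continuous on $D$ and $C$, respectively, and zero elsewhere. We call $(f,X,Y)$ an \emph{MY triple} if the variables \eqref{UV} are independent.

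If $\varphi$ and $\psi$ are affine bijections and $\varphi'$ is the linear part of $\varphi$, then $(\psi\circ f\circ\varphi^{-1},\varphi(X),\varphi'Y)$ is again an MY triple, which we call \emph{equivalent} to the first. A \emph{product} of triples is formed from the Cartesian product of the maps and the products of the laws.

The functional equation behind the MY property is
\begin{align}\label{FE}
a(x)+b(y)=c(x+y)+d\big(f(x)-f(x+y)\big).
\end{align}
We single out two types of \emph{standard solutions} $(f,a_0,b_0,c_0,d_0)$. In both, $\kappa$ is a real number, $H=(f')^{-1}$ extends analytically to $E$, and $f$ is considered on a component of $\{\DDet H\neq0\}$.

\smallskip\noindent\emph{Type (J).} Let $J$ be a simple Euclidean Jordan algebra. Let $\phi$ be a unital representation on $W$ by operators which are self-adjoint for a non-degenerate symmetric bilinear form $K$; we allow $W=\{0\}$. On $E=J\oplus W$ put
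\begin{align}\label{typeJ}
\begin{gathered}
f(t,\xi)=\left(t^{-1},\phi(t)^{-1}\xi\right),\\
H(t,\xi)(v,\omega)=\big(-P(t)v,\ \phi(t)(\omega-\phi(v)\xi)\big),
\end{gathered}
\end{align}
and, with $N(t,\xi)=K(\phi(t)^{-1}\xi,\xi)$,
\begin{align*}
a_0=-\kappa\log|\det t|-\tfrac12N,\qquad b_0=c_0=d_0=\kappa\log|\det t|-\tfrac12N.
\end{align*}
A point $y=(z,\eta)$ is \emph{regular} if $\det z\ne0$.

\smallskip\noindent\emph{Type (S).} Let $E=\RR$ and $\varepsilon\in\RR$. Let $H=h$ be a non-constant solution of $h'''=\varepsilon h'$, and let $f'=1/h$. Define $m$ by $m''=\varepsilon m/4$, $m(0)=0$, $m'(0)=1$, so that $(\log|m|)''=-1/m^2$. Put
\begin{align*}
a_0=-\tfrac{\kappa}{2}\log|h|,\qquad b_0=\kappa\log|m|,\qquad c_0=\tfrac{\kappa}{2}\log|h|.
\end{align*}
A point $y$ is \emph{regular} if $m(y)\neq0$. The function $d_0$ is defined in the next proof.

\smallskip
On a product of spaces we take the product of the maps and add the functions. A point is regular if all its components are.

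\begin{lemma}\label{std}
For regular $y$, the standard solutions satisfy \eqref{FE}, and the analytic function $x\mapsto\DDet(H(x+y)-H(x))$ is not identically zero.
\end{lemma}
\begin{proof}
In type (J) the logarithmic terms agree by \eqref{dets}. Let $x=(t,\xi)$, $y=(z,\eta)$, $A=\phi(t)$, $B=\phi(z)$, $\mu=(A+B)^{-1}(\xi+\eta)$ and $\omega=A^{-1}\xi-\mu$. Then $\xi=A(\mu+\omega)$ and $\eta=B\mu-A\omega$, so
\begin{align*}
N(x)+N(y)=K\big((A+B)\mu,\mu\big)+K\big((A+AB^{-1}A)\omega,\omega\big).
\end{align*}
By Hua's identity $A+AB^{-1}A=(A^{-1}-(A+B)^{-1})^{-1}$, the right-hand side is $N(x+y)+N(f(x)-f(x+y))$. For the second assertion take $x=0$.

In type (S) we have
\begin{align*}
2\big(h(s)-h(x)\big)m'(s-x)=\big(h'(s)+h'(x)\big)m(s-x),
\end{align*}
as one checks for $h=1,x,x^2$ if $\varepsilon=0$ and for $h=1,\ex^{\pm\sqrt\varepsilon x}$ otherwise. Thus $h(x)\partial_x+h(s)\partial_s$ annihilates $m(s-x)^2/(h(x)h(s))$, which is therefore a function of $f(x)-f(s)$. We let $d_0$ be $\kappa/2$ times its logarithm. Finally, every period of $h$ is a zero of $m$.
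\end{proof}

Some of the standard solutions give probability laws. Let $J$ be simple Euclidean, $\ab,\bb\in\Omega$ and $p>\dim J/r-1$. The Wishart law $\gamma_{p,\ab}$ and the GIG law $\mu_{-p,\ab,\bb}$ have densities on $\Omega$ proportional to
\begin{align*}
(\det t)^{p-\dim J/r}\ex^{-\scalar{\ab,t}}\qquad\text{and}\qquad(\det t)^{-p-\dim J/r}\ex^{-\scalar{\ab,t}-\scalar{\bb,t^{-1}}}.
\end{align*}
The first function is integrable for no other values of $p\in\RR$ and $\ab\in J$.

A \emph{Jordan block} is a triple \eqref{intro} on $D=C=\Omega\times W$. Here $\phi$ is as in type (J) with $K$ positive definite, $T\sim\mu_{-p,\ab,\bb}$, $Z\sim\gamma_{p,\ab}$, the vectors $G_1,G_2$ are standard Gaussian in $(W,K)$, and these four variables are independent. For $W=\{0\}$ this is the classical MY property. For $J=\RR$ the map $f$ is the time inversion of Brownian motion.

A \emph{scalar block} has $C=(0,\infty)$ and $D=(0,\infty)$ or $D=\RR$. The map satisfies $f'<0$ and tends to $+\infty$ at the left end of $D$, and
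\begin{align*}
\rho_X(x)\propto|f'(x)|^{1+\kappa/2}\ex^{-\alpha x-\beta f(x)},\qquad \rho_Y(y)\propto m(y)^\kappa\ex^{-\alpha y},
\end{align*}
with any real $\alpha,\beta,\kappa$ for which both functions are integrable. We require either that $f$ is of type (S) with $\varepsilon\ge0$, or that $\kappa=0$. In the first case, scaling $\varepsilon$ to $0$ or $1$ and integrating $1/h$ gives, up to equivalence, the maps
\begin{align*}
\frac1x,\quad\log\frac{1+x}{x},\quad\frac1{\ex^x-1},\quad\log\frac{\ex^x+\delta-1}{\ex^x-1}\ \ (\delta>0),\quad-\log x,\quad-\log(\ex^x-1)
\end{align*}
on $(0,\infty)$, and $\ex^{-x}$ and $\log(1+\ex^{-x})$ on $\RR$. The first four are those of \citep{KV12}, and the fifth corresponds to the theorem of \citet{Luk55}. In the second case $Y$ is exponential and $f$ need not satisfy any differential equation. Such solutions were noted by \citet{Gyo26}.

\begin{theorem}\label{direct}
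Every product of Jordan blocks and scalar blocks is an MY triple.
\end{theorem}
\begin{proof}
It suffices to treat one block. Its densities have the form
\begin{align}\label{dens}
\rho_X\propto|\DDet f'|\exp(a_0+\ell_1+\ell_2\circ f),\qquad\rho_Y\propto\exp(b_0+\ell_1),
\end{align}
with linear forms $\ell_1,\ell_2$. For a Jordan block this follows from \eqref{dets}, with $\kappa=p-\dim J/r-\dim W/(2r)$. For a scalar block with $\kappa=0$ we take $a_0=b_0=c_0=d_0=0$. The map $(x,y)\mapsto(x+y,f(x)-f(x+y))$ is a diffeomorphism of $D\times C$ onto itself, with Jacobian $|\DDet f'(x)|$. By Lemma \ref{std}, the density of $(X+Y,V)$ at $(s,v)$ is proportional to
\begin{align}\label{SV}
\exp\big(c_0(s)+\ell_1(s)+\ell_2(f(s))\big)\,\exp\big(d_0(v)+\ell_2(v)\big),
\end{align}
which proves the independence.
\end{proof}

\section{Functional Equations}\label{secF}
We begin with the known solution of \eqref{FE} when $f$ is given, which is due to \citet{Kol17}. It will be needed only for Theorem \ref{cone}.

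\begin{theorem}\label{kol}
Let $D=C$ be an irreducible symmetric cone and $f(t)=t^{-1}$. Every continuous solution of \eqref{FE} is, up to additive constants,
\begin{align}\label{form}
(a,b,c,d)=(a_0,b_0,c_0,d_0)+(\ell_1+\ell_2\circ f,\ \ell_1,\ \ell_1+\ell_2\circ f,\ \ell_2),
\end{align}
where the first term is of type (J) with $W=\{0\}$ and $\ell_1,\ell_2$ are linear forms.
\end{theorem}

From now on $D$, $C$ and $f$ are arbitrary, as at the beginning of Sect. \ref{secB}, and \eqref{FE} is required for $(x,y)\in D\times C$. We always write $s=x+y$. The first lemma uses a standard smoothing device, see \citep{Jar05}.

\begin{lemma}\label{smooth}
If continuous functions satisfy \eqref{FE}, then $a$ and $c$ are smooth.
\end{lemma}
\begin{proof}
Near a given pair $(x,s)$, integrate $a(x)=c(s)+d(f(x)-f(s))-b(s-x)$ against a test function of $s$ with integral one. Substitute $v=f(x)-f(s)$ in the second integral and $y=s-x$ in the third. Then $x$ occurs only in smooth factors. The argument for $c$ is the same.
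\end{proof}

In the next four lemmas $O$ is a non-empty open convex set, $b\in C^2(O)$, and
\begin{align*}
G(y)=-b''(y)\quad\text{is positive definite for }y\in O.
\end{align*}
We view $G(y)$ both as a bilinear form and as a map $E\to E^*$. A continuous function of $(x,s)$ is \emph{separable} if it is locally a function of $x$ plus a function of $s$. Equivalently, its mixed derivatives vanish as distributions. For a connected open $D$ with $D+O\subset D$, let $\g_D$ be the space of smooth vector fields $\zeta\colon D\to E$ such that
\begin{align}\label{sep}
\scalar{\nabla b(s-x),\zeta(s)-\zeta(x)}\quad\text{is separable on }\{x\in D,\ s-x\in O\}.
\end{align}
Put $\g=\g_E$. The bracket of fields is $[\zeta_1,\zeta_2]=\zeta_2'\zeta_1-\zeta_1'\zeta_2$.

\begin{lemma}\label{finite}
The space $\g$ is a finite-dimensional Lie algebra of exponential polynomial fields and contains the constant fields. Every element of $\g_D$ extends to an element of $\g$.
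\end{lemma}
\begin{proof}
The function in \eqref{sep} is obtained by applying $\zeta(x)\partial_x+\zeta(s)\partial_s$ to $b(s-x)$. Such operators send separable $C^1$ functions to separable functions. So $\g_D$ is a Lie algebra. It contains the constants and hence is stable under partial derivatives. Differentiating \eqref{sep} in $s$ gives, locally,
\begin{align}\label{basic}
G(y)\big(\zeta(x)-\zeta(s)\big)=\theta(s)-\zeta'(s)^{\top}\nabla b(y),
\end{align}
where $\theta(s)\in E^*$ does not depend on $x$. With $s$ fixed, this shows that the restrictions of $\g_D$ to a small ball around any point of $D$ form a finite-dimensional space. Being stable under derivatives, that space consists of exponential polynomials. Since $D$ is connected, each $\zeta\in\g_D$ is one exponential polynomial on $D$, and $\dim\g_D<\infty$. Finally, write the mixed derivatives of the function in \eqref{sep} in the coordinates $(x,y)$ and pair them with a test function of $y\in O$. The result is analytic in $x\in E$ and vanishes on $D$, hence everywhere.
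\end{proof}

A map $H\colon E\to\End(E)$ with $\DDet H\not\equiv0$ is called \emph{admissible} if
\begin{itemize}
\item[(H1)] the fields $H(\cdot)v$, $v\in E$, belong to $\g$ and commute;
\item[(H2)] $H(x)^{\top}G(y)H(x+y)$ is symmetric for $x\in E$ and $y\in O$;
\item[(H3)] $H(\cdot)v$ is non-constant for every $v\ne0$.
\end{itemize}
We may change $x$ by an affine map, applying its linear part to $y$, and we may multiply $H$ on the right by a constant invertible matrix. These operations preserve admissibility, and the words ``in suitable coordinates'' refer to them.

We say that $b$ \emph{splits} if there are non-zero $w\in E\otimes\CC$ and $\lambda\in E^*\otimes\CC$ such that
\begin{align}\label{split}
G(y)w=\mu(\lambda(y))\,\lambda
\end{align}
on $O$ away from the poles, where $1/\mu(z)$ is a non-zero complex multiple of $z^2$ or of $\cosh z-1$.

\begin{lemma}[One-dimensional factors]\label{lemsplit}
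Let $H$ be admissible and suppose that $b$ splits. In suitable coordinates $E=\RR\times E_2$ and
\begin{align*}
H(x)=\operatorname{diag}\big(h(x_1),H_2(x_2)\big),\qquad b(y)=b_1(y_1)+b_2(y_2),
\end{align*}
the latter on a product of balls. Here $h$ is of type (S), $b_1-\kappa\log|m|$ is affine for some $\kappa$ and the corresponding $m$, and $H_2$ is admissible for $b_2$.
\end{lemma}
\begin{proof}
We have $\mu(\lambda(y))\lambda(\bar w)=G(y)(w,\bar w)>0$. Since $\mu$ is an open map, $\lambda(E)\neq\CC$. So $\lambda=\nu\lambda_0$ with $\lambda_0$ real and $\nu\in\CC$. By \eqref{split}, $w$ is a multiple of $G(y)^{-1}\lambda_0$, and we may take it real with $\lambda_0(w)=1$. In the decomposition $E=\RR w\oplus\ker\lambda_0$ the form $G$ is block diagonal, so $b=b_1+b_2$ on a product of balls. The real function $1/b_1''$ is a multiple of $y_1^2$ or of $\cosh(\nu y_1)-1$. In the second case $\nu^2$ is the ratio of its third and first derivatives, so it is real. Thus $b_1''=-\kappa/m^2$ with $\kappa>0$ and $\varepsilon=0$ or $\varepsilon=\nu^2$.

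Let $\zeta=(\zeta_1,\zeta_2)\in\g$. The first component of \eqref{basic} reads
\begin{align}\label{first}
\frac{\kappa\,(\zeta_1(x)-\zeta_1(s))}{m(y_1)^2}=\theta_1(s)-\partial_1\zeta_1(s)\,b_1'(y_1)-\scalar{\nabla b_2(y_2),\partial_1\zeta_2(s)}.
\end{align}
Differentiation in $x_2$, with $s$ fixed, gives
\begin{align*}
\kappa\, m(s_1-x_1)^{-2}\,\nabla_2\zeta_1(x)=b_2''(y_2)\,\partial_1\zeta_2(s).
\end{align*}
If the two sides were non-zero somewhere, then $\log|m(s_1-x_1)|$ would be separable nearby, which it is not. Hence $\zeta_1$ depends only on $x_1$ and $\zeta_2$ only on $x_2$. By \eqref{first}, $\zeta_1$ is locally a linear combination of $1$, $m^2$ and $mm'$, evaluated at $s_1-x_1$. So $\zeta_1'''=\varepsilon\zeta_1'$.

The two projections of the abelian algebra $\{H(\cdot)v\}$ are abelian, and each contains a local frame of its factor. A field which commutes with a commuting frame is a constant linear combination of it. The projections therefore have dimensions $1$ and $\dim E_2$, and the algebra is their direct sum. This gives the block form of $H$. Conditions (H1)--(H3) pass to the blocks.
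\end{proof}

We turn to polynomial fields. For $k=0,1,2$ let $\p_k$ be the space of homogeneous polynomial fields of degree $k$ in $\g$. For $k\geq3$ let $\p_k$ consist of all homogeneous polynomial fields of degree $k$ whose partial derivatives lie in $\p_{k-1}$. These are not required to belong to $\g$. The Leibniz rule and induction on $j+k$ give
\begin{align}\label{grading}
[\p_j,\p_k]\subset\p_{j+k-1}.
\end{align}

A linear map $A$ belongs to $\p_1$ if and only if $\scalar{\nabla b(y),Ay}$ is affine on $O$. Let $\chi(A)$ be the constant term of this affine function. The derivative of an affine function along a linear field is linear. Hence $\chi$ \emph{vanishes on commutators} of elements of $\p_1$.

We identify a quadratic field with a symmetric bilinear map $Q$. Suppose that $Q(x,x)+Ax$ belongs to $\g$. Taking partial derivatives, we see that $Q(u,\cdot)\in\p_1$ for all $u$. So
\begin{align}\label{Btau}
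\scalar{\nabla b(y),Q(u,y)}=B_Q(u,y)+\tau_Q(u),\qquad\tau_Q(u)=\chi(Q(u,\cdot)),
\end{align}
with $B_Q$ bilinear. Whenever \eqref{Btau} holds, the function in \eqref{sep} equals
\begin{align*}
B_Q(s+x,s-x)+\tau_Q(s+x)+\scalar{\nabla b(y),Ay}.
\end{align*}
The matrix of mixed derivatives is skew-symmetric for the first term and symmetric for the last. It follows that $Q\in\p_2$ and $A\in\p_1$. It also follows that $Q\in\p_2$ \emph{if and only if \eqref{Btau} holds with $B_Q$ symmetric}.

For $Q\in\p_2$, differentiate \eqref{Btau} in $y$ in a direction $w$ and then put $u=y$:
\begin{align*}
-G(y)(Q(y,y),w)+B_Q(w,y)+\tau_Q(w)=B_Q(y,w).
\end{align*}
We obtain the identity on which the rest of this section depends:
\begin{align}\label{key}
G(y)\,Q(y,y)=\tau_Q,\qquad Q\in\p_2,\ y\in O.
\end{align}

\begin{lemma}[Degree bound]\label{degree}
If $b$ does not split, then $\p_3=0$ and $\g=\p_0\oplus\p_1\oplus\p_2$.
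\end{lemma}
\begin{proof}
Suppose that $\g$ contains a non-polynomial field. Then the commuting operators $\partial_i$ have a joint eigenvector $\ex^{\lambda(x)}w$ in $\g\otimes\CC$ with $\lambda\neq0$. Put $u(y)=(\ex^{\lambda(y)}-1)\partial_wb(y)$. Since $\ex^{\lambda(x)}u(s-x)$ is separable, $\ex^{-\lambda(y)}\nabla u(y)$ is constant. By the symmetry of $u''$ this constant is a multiple of $\lambda$, so $u=\alpha+\beta\ex^{\lambda}$. Therefore
\begin{align*}
G(y)w=\frac{\alpha+\beta}{2(\cosh\lambda(y)-1)}\,\lambda,
\end{align*}
and $\alpha+\beta\ne0$ because $G$ is invertible. This is \eqref{split}. Hence all fields in $\g$ are polynomial.

Let $R\in\p_k$ with $k\ge2$. For each $x$ we have $R'(x)\in\p_1$ and $R''(x)\in\p_2$. Put $\gamma_R(x)=\chi(R'(x))$. Applying \eqref{key} to $R''(y)$ gives
\begin{align*}
\nabla\gamma_R(y)=k(k-1)\,G(y)R(y),\qquad y\in O.
\end{align*}
For a field $Q\in\p_2$ we have $[Q,R]'=\partial_QR'-\partial_RQ'+R'Q'-Q'R'$. Since $\chi$ vanishes on commutators,
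\begin{align*}
\gamma_{[Q,R]}(y)=\partial_Q\gamma_R(y)-\partial_R\gamma_Q(y)=\big(k(k-1)-2\big)\,G(y)\big(Q(y,y),R(y)\big).
\end{align*}
If $k\geq3$ and $R\ne0$, choose $y\in O$ with $R(y)\neq0$ and take $Q=R''(y)$. Then $Q(y,y)=k(k-1)R(y)$, so the right-hand side is positive and $[Q,R]\ne0$. By \eqref{grading}, $\p_3\ne0$ thus implies $\p_k\ne0$ for all $k\ge3$.

The condition that $R''(x)\in\p_2$ for all $x$ is a system $\Pi(\partial)R=0$ with constant coefficients. The entries of $\Pi(\lambda)$ are quadratic forms, and $\Pi(\lambda)w=0$ means that $\lambda(x)^2w$ lies in $\p_2\otimes\CC$. If this happens for some non-zero complex $\lambda$ and $w$, then \eqref{key} shows that $\lambda(y)^2G(y)w$ is a constant non-zero multiple of $\lambda$, and $b$ splits. So $\Pi(\lambda)$ is injective for every complex $\lambda\ne0$. By the Nullstellensatz, its maximal minors generate an ideal containing all monomials of large degree. By Cramer's rule these minors, as differential operators, annihilate every solution. Hence $\p_k=0$ for large $k$, and so $\p_3=0$.

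If $\g$ contained a field of degree at least three, some derivative of it would have degree exactly three. The cubic part of that derivative would lie in $\p_3$, which is impossible.
\end{proof}

\begin{lemma}[Jordan factors]\label{jordan}
Let $H$ be admissible and suppose that $b$ does not split. In suitable coordinates $H$ comes from a product of standard solutions of type (J), and $b-b_0$ is affine on a non-empty open subset of $O$.
\end{lemma}
\begin{proof}
\emph{Step 1: the product.} We may assume that $H(0)=I$. By Lemma \ref{degree},
\begin{align*}
H(x)v=v-2L(v)x+Q_v(x,x),\qquad L(v)\in\p_1,\quad Q_v\in\p_2.
\end{align*}
Put $vx=L(v)x$. The constant term of $[H(\cdot)v,H(\cdot)w]=0$ gives $vw=wv$, and the linear term gives
\begin{align}\label{comm}
Q_w(v,\cdot)-Q_v(w,\cdot)=2[L(v),L(w)].
\end{align}
Applying $\chi$, we find that $\sigma(v,w)=\tau_{Q_v}(w)$ is symmetric. By \eqref{key},
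\begin{align*}
G(y)(H(y)v,w)=G(y)(v,w)-2G(y)(vy,w)+\sigma(v,w).
\end{align*}
So (H2) at $x=0$ shows that $G(y)(vy,w)$ is symmetric in $v,w$. Since $L(v)\in\p_1$, we can write
\begin{align}\label{Bt}
\scalar{\nabla b(y),vy}=B(v,y)+\tau(v),\qquad\tau=\chi\circ L.
\end{align}
Differentiation gives $B(v,w)=\scalar{\nabla b(y),vw}-G(y)(vy,w)$, which is symmetric. Hence the field $x^2$ lies in $\p_2$.

By \eqref{grading}, the field $P(x)v=[vx,x^2]$ lies in $\p_2$, and $[x^2,P(x)v]\in\p_3=0$. With $x^{k+1}=xx^k$ and $L_k=L(x^k)$, the last relation reads
\begin{align*}
2L_1L_2+L_2L_1=L_3+2L_1^3.
\end{align*}
Applied to $x$, it gives $x^2x^2=x^4$. The derivative of this identity is $4L_2L_1=L_3+L_1L_2+2L_1^3$. Comparing the two operator identities, we get $L_1L_2=L_2L_1$. Thus $E$ is a Jordan algebra, and $\tau$ is associative by \eqref{der}. Both conclusions used only the fact that $x^2\in\p_2$.

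By \eqref{Pop} and \eqref{comm}, the trilinear map $Q_w(v,x)-P(v,x)w$ is symmetric. Its cubic field lies in $\p_3$ and so vanishes. Using \eqref{Pop} and \eqref{key} once more, we obtain
\begin{align}\label{berg}
\begin{gathered}
H(x)=I-2L(x)+P(x),\qquad\sigma(v,w)=\tau(vw),\\
G(y)P(y)v=\sigma(v,\cdot),\qquad y\in O.
\end{gathered}
\end{align}
In particular $L(v)=0$ implies $H(x)v\equiv v$, and hence $v=0$ by (H3).

\emph{Step 2: the structure of the algebra.} Let $W$ be the kernel of $\sigma$. It is an ideal, and by \eqref{berg} we have $P(x)W=0$ for all $x$. For $v,w\in W$, formula \eqref{Pop} gives $2L(vw)x=P(v,x)w+P(w,x)v=0$, so $vw=0$. Thus $\phi(x)=2L(x)|_W$ depends only on the class of $x$ in $J=E/W$. The relation $P(x)W=0$ says that $\phi$ is a representation of $J$.

Fix $y\in O$ and denote its class in $J$ by the same letter. By \eqref{berg},
\begin{align}\label{pos}
\sigma(P(y)v,v)=G(y)\big(P(y)v,P(y)v\big)>0,\qquad v\notin W.
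\end{align}
So $P(y)$ is bijective on $J$, and $J$ has a unit $e$. The operator $\phi(e)$ is a projection and $\phi(t)=\phi(e)\phi(t)\phi(e)$. Each $v\in\ker\phi(e)$ therefore has $L(v)=0$, so $\phi$ is unital. Lift $e$ to an idempotent of $E$, which is possible because $W$ is a nil ideal. Then $L(e)$ equals $1$ on $E/W$ and $1/2$ on $W$. Its $1$-eigenspace is a subalgebra complementary to $W$, which we identify with $J$. We have reached
\begin{align}\label{square}
E=J\oplus W,\qquad(t,\xi)^2=(t^2,\phi(t)\xi).
\end{align}
In this algebra $P(t,\xi)(v,\omega)=(P(t)v,\phi(t)\phi(v)\xi)$, and \eqref{berg} becomes
\begin{align*}
H(t,\xi)(v,\omega)=\big(P(t-e)v,\ \phi(t-e)(\phi(v)\xi-\omega)\big).
\end{align*}
After a translation and a change of sign this is \eqref{typeJ}.

Now replace $J$ by its isotope at $y$, and $\phi(t)$ by $\phi(t)\phi(y)$. The latter is a unital representation of the isotope. The map $f$ in \eqref{typeJ} is thereby composed with the linear map $\operatorname{diag}(P(y)^{-1},\phi(y)^{-1})$, so $H$ is only multiplied on the right by a constant matrix. The operators $P(u,y^{-1})P(y)$ are self-adjoint for the scalar product $\sigma(P(y)\cdot,\cdot)$ from \eqref{pos}. Hence we may assume that \eqref{typeJ} holds with $J$ Euclidean, though not necessarily simple.

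\emph{Step 3: the function $b$.} Give $E$ the product \eqref{square} built from the new $J$ and $\phi$. Then $x^2=H(x)(-e,0)$ lies in $\p_2$. So \eqref{Bt} holds for this product, with $B$ symmetric and $\tau$ associative. For $\omega\in W$, the equality $\tau(e(e\omega))=\tau(e\omega)$ gives $\tau(\omega)=0$. Since $L(e)$ is invertible, we can subtract a linear form from $b$ to get $B(e,\cdot)=0$. For $u\in J$ the linear fields $L(e)$ and $L(u)$ commute. Applying them to $b$ in both orders gives $B(u,ey)=B(e,uy)=0$, so $B(u,\cdot)=0$. Let $K$ be the restriction of $-2B$ to $W$. For $y=(z,\eta)\in O$, equation \eqref{Bt} now says that
\begin{align}\label{two}
\scalar{\nabla b(y),(0,\phi(z)\omega)}=-K(\omega,\eta),\qquad\scalar{\nabla b(y),(uz,\tfrac12\phi(u)\eta)}=\tau(u).
\end{align}

Restrict $y$ to a product of balls on which $z$ and $L(z)|_J$ are invertible. The first equation gives $G(y)=K(\phi(z)^{-1}\cdot,\cdot)$ on $W$. Hence $K$ is non-degenerate, and $\phi(z)$ is $K$-self-adjoint for an open set of $z$, so for all $z$. The same equation shows that $b+N/2$ is a function $b_1$ of $z$ alone. Because $2\phi(uz)=\phi(u)\phi(z)+\phi(z)\phi(u)$, the derivative of $N$ in the direction $(uz,\frac12\phi(u)\eta)$ is zero. So $\scalar{\nabla b_1(z),uz}=\tau(u)$ by \eqref{two}, and this determines $\nabla b_1$.

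Let $J=\bigoplus J_i$ with $J_i$ simple, with units $e_i$. Then $\tau(u)=\sum\kappa_i\tr u_i$, and it follows that $b_1=\sum\kappa_i\log|\det z_i|$ up to a constant. Finally, $W$ is the $K$-orthogonal sum of the spaces $W_i=\phi(e_i)W$, and $J_i$ acts only on $W_i$. This is the required product.
\end{proof}

We can now solve \eqref{FE} with the map $f$ among the unknowns.

\begin{theorem}\label{thFE}
Let continuous functions $a,b,c,d$ satisfy \eqref{FE} on $D\times C$. Assume that $b$ is $C^2$ with definite Hessian on some ball in $C$, and that $f'(\cdot)w$ is non-constant for every $w\ne0$. Then, after affine changes of coordinates in the source and the target, $f$ is the restriction to $D$ of the map of a product of standard solutions. This product and linear forms $\ell_1,\ell_2$ can be chosen so that
\begin{itemize}
\item $a-a_0-\ell_1-\ell_2\circ f$ is constant on $D$;
\item $b-b_0-\ell_1$ is locally constant on the set of regular points of $C$.
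\end{itemize}
\end{theorem}
\begin{proof}
Changing the signs of all four functions if necessary, we may assume that $G=-b''$ is positive definite on a ball $O\subset C$. Put $H=(f')^{-1}$. The fields $\zeta=H(\cdot)v$ commute, being the coordinate fields of $f$. The operator $\zeta(x)\partial_x+\zeta(s)\partial_s$ annihilates $f(x)-f(s)$, so \eqref{FE} and Lemma \ref{smooth} give $\zeta\in\g_D$. By Lemma \ref{finite}, $H$ extends analytically to $E$ and satisfies (H1). Equation \eqref{FE} also shows that $d$ is $C^2$ near $f(x)-f(s)$ when $y\in O$, and its mixed derivative is
\begin{align*}
H(x)^{\top}G(y)H(s)=-d''\big(f(x)-f(s)\big).
\end{align*}
This gives (H2) for $x\in D$, and by analyticity for all $x$. Condition (H3) is our assumption on $f$.

Apply Lemma \ref{lemsplit} as long as possible, and then Lemma \ref{jordan} to the remaining factor, if there is one. Since $D$ is connected, $f$ has the stated form. Moreover, after shrinking $O$, its points are regular and $b-b_0-\ell_1$ is constant on it for some $\ell_1$.

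Put $\tilde a=a-a_0-\ell_1$, $\tilde b=b-b_0-\ell_1$ and $\tilde c=c-c_0-\ell_1$. By Lemma \ref{std}, for regular $y\in C$,
\begin{align}\label{rest}
\tilde a(x)+\tilde b(y)-\tilde c(s)\quad\text{is a function of }v=f(x)-f(s).
\end{align}
For $y\in O$ this gives $H(x)^{\top}\nabla\tilde a(x)=H(s)^{\top}\nabla\tilde c(s)$. The pair $(x,s)$ ranges over a connected open set, so both sides equal a constant $\ell_2$. Thus $\tilde a-\ell_2\circ f$ is constant on $D$, and $\tilde c-\ell_2\circ f$ is constant on $D+O$.

Let $y_0\in C$ be regular. By Lemma \ref{std} there is $x_0\in D+O$ such that $f'(x_0)-f'(x_0+y_0)$ is invertible. Near $(x_0,y_0)$ we have $s\in D+O$, so by \eqref{rest} the value $\tilde b(y)$ is a function of $v$. But $(y,v)$ are local coordinates there. Hence $\tilde b$ is constant near $y_0$.
\end{proof}

\section{Main Results}\label{secM}
We first pass from the independence of $U$ and $V$ to the functional equation.

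\begin{lemma}\label{prob}
Let $(f,X,Y)$ be an MY triple.
\begin{itemize}
\item[(i)] Equation \eqref{FE} holds on $D\times C$ with $a=\log(\rho_X/|\DDet f'|)$, $b=\log\rho_Y$ and some continuous $c$ and $d$.
\item[(ii)] If $D+w=D$ and $f(x+w)-f(x)$ is constant on $D$, then $w=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $(x,y)\mapsto(s,v)=(x+y,f(x)-f(x+y))$ is a diffeomorphism of $D\times C$ onto an open set. Since $f$ is injective, $S=X+Y$ and $V$ are independent. Their densities satisfy
\begin{align*}
\rho_S(s)\rho_V(v)=\rho_X(x)\rho_Y(y)/|\DDet f'(x)|
\end{align*}
almost everywhere on that open set. The right-hand side is positive and continuous. By Fubini's theorem on products of small balls, $\rho_S$ and $\rho_V$ have positive continuous versions on its two projections. Their logarithms are $c$ and $d$.

In (ii), the substitution $x\mapsto x+w$ changes neither $y$ nor $v$. So $a(x+w)-a(x)=c(s+w)-c(s)$, and the left-hand side is locally constant, hence constant. Then $\rho_X(\cdot+w)$ is proportional, and therefore equal, to $\rho_X$. A probability density has no non-zero period.
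\end{proof}

The main theorem assumes nothing about the shape of $D$ and $C$. It uses one local condition:
\begin{itemize}
\item[(M)] $\log\rho_Y$ is $C^2$ with negative definite Hessian on some ball in $C$.
\end{itemize}
This holds if $\rho_Y$ is $C^2$ near a strict local maximum. It also holds if $\rho_Y$ is continuous on $E$, is $C^2$ on $C$ and tends to zero at infinity. Indeed, in both cases $b=\log\rho_Y$ is $C^2$ near a compact set on which its maximum exceeds its maximum over the boundary. For every small linear form $\ell$, the function $b-\ell$ then has an interior maximum. By Sard's theorem we can choose $\ell$ to be a regular value of $\nabla b$, and the Hessian at that maximum is negative definite.

\begin{theorem}\label{main}
Let $(f,X,Y)$ be an MY triple whose densities are continuous on $E$ and which satisfies (M). Then it is equivalent to a product of Jordan blocks and of scalar blocks of type (S).
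\end{theorem}
\begin{proof}
Suppose that $f'(\cdot)w$ is constant. Shifting $x$ along $w$ in \eqref{FE} gives $\partial_wa(x)=\partial_wc(s)$, so $\partial_wa$ is constant. Also $\partial_wf'=0$. Thus $\rho_X$ is an exponential function on every segment of $D$ parallel to $w$. Since $\rho_X$ is continuous and vanishes on $\partial D$, we get $D+\RR w=D$. Lemma \ref{prob}(ii) gives $w=0$.

So Theorem \ref{thFE} applies, and $E=\prod E_i$, $f=\prod f_i$. Let $D_i$ be the component of $\{\DDet H_i\neq0\}$ which contains the projection of $D$. On $D$ the density $\rho_X$ is given by \eqref{dens}, and that expression is positive and continuous on $\prod D_i$. Hence $D$ has no boundary point in $\prod D_i$, that is, $D=\prod D_i$. Likewise $\rho_Y\exp(-b_0-\ell_1)$ is continuous on the set of regular points, and locally constant where it is positive. It is therefore constant on each component of this set. We claim that in each factor $E_i$ the function $\exp(b_0+\ell_1)$ is integrable over at most one component of the regular set.

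Consider a factor of type (S). The interval $D_i$ is unbounded because $D+C\subset D$. If $\varepsilon<0$, then $h$ is periodic, so $D_i=\RR$, and its period contradicts Lemma \ref{prob}(ii). Hence $\varepsilon\ge0$, and the components are the two half-lines. Condition (M) gives $\kappa>0$. So $|m|^\kappa\ex^{\ell_1}$ is not integrable on a half-line where $\ell_1\ge0$.

Consider a factor of type (J). The components are $\Omega'\times W$, where $\Omega'$ is a component of the set of invertible elements. The integral over $W$ is finite only if $K(\phi(z)^{-1}\cdot,\cdot)$ is positive definite on $\Omega'$. It is then a constant multiple of $|\det z|^{\kappa+\dim W/(2r)}\ex^{-\scalar{\ab,z}}$, where $\ab\in J$ does not depend on $\Omega'$. A positive homogeneous function is not integrable over any open cone, so we need $\scalar{\ab,z}>0$ on $\Omega'$. If $\Omega'\neq\pm\Omega$, its closure contains every primitive idempotent together with its negative, and this is impossible. The inequality cannot hold on both $\Omega$ and $-\Omega$. The claim follows.

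Consequently $C$ is a product $\prod C_i$ of single components, the densities are given by \eqref{dens}, and the triple is a product of MY triples on the spaces $E_i$. It remains to normalize them.

In type (S), change signs so that $C_i=(0,\infty)$ and $f_i'<0$. After a translation, $D_i$ is $(0,\infty)$ or $\RR$. The variable $U_i$ has support $\overline{f_i(D_i)}$ and is independent of $V_i>0$, while $U_i+V_i\in f_i(D_i)$. So $f_i$ is unbounded above, and we have a scalar block.

In type (J), replace $(t,K,f_i)$ by $(-t,-K,-f_i)$ if necessary, so that $C_i=\Omega\times W$. Then $K$ is positive definite, and $D_i+C_i\subset D_i$ forces $D_i=\Omega\times W$. Let the restrictions of $\ell_1$ and $\ell_2$ to $W$ be $K(w_1,\cdot)$ and $K(w_2,\cdot)$. Take $\xi-\phi(t)w_1-w_2$ as the new coordinate in $W$. Since
\begin{align*}
\phi(t)^{-1}\big(\xi-\phi(t)w_1-w_2\big)=\phi(t)^{-1}\xi-w_1-\phi(t^{-1})w_2,
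\end{align*}
an affine change in the target restores the form of $f_i$. Completing the square, we find that \eqref{dens} now holds with $\ell_1(t,\xi)=-\scalar{\ab,t}$ and $\ell_2(t,\xi)=-\scalar{\bb,t}$ for some $\bb\in J$. Put $p=\kappa+\dim J/r+\dim W/(2r)$. By \eqref{dens} and \eqref{SV}, the $J$-components of $Y_i$ and $V_i$ have densities of Wishart form with parameters $(p,\ab)$ and $(p,\bb)$. Hence $p>\dim J/r-1$ and $\ab,\bb\in\Omega$, and we have a Jordan block.
\end{proof}

The second theorem keeps the assumptions on the densities made in \citep{Kol17}, but leaves the cone and the map free.

\begin{theorem}\label{cone}
Let $(f,X,Y)$ be an MY triple in which $C$ is a proper open convex cone. Then it is equivalent to a product of scalar blocks and of Jordan blocks with $W=\{0\}$. In particular, $C$ is a symmetric cone.
\end{theorem}
\begin{proof}
\emph{Step 1: $f$ reverses the order.} Since $D$ is open, $D+\bar C=D+C=D$, and $X+Y$ has support $\bar D$. Let $\Sigma$ be the support of $V$. Comparing the supports of $(X,X+Y)$ and of $(X+Y,V)$, we get for $x,s\in D$
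\begin{align}\label{supp}
x\le s\iff f(x)-f(s)\in\Sigma.
\end{align}
So the tangent cone of $\Sigma$ at $0$ equals $-f'(s)\bar C$ for every $s\in D$. Normalize $f'=-I$ at one point. Then $-f'$ takes values in the identity component of the automorphism group of $C$. Integrating $f'$ along segments gives $\Sigma\subset\bar C$. Integrating $(f^{-1})'$ along short segments shows that $\Sigma$ contains all small elements of $\bar C$.

From $U+V=f(X)$ we get $f(D)+\Sigma\subset\overline{f(D)}$. Given $v,w\in\Sigma$, we can therefore find $u$ such that $u$, $u+v$ and $u+v+w$ all lie in the open set $f(D)$. By \eqref{supp} and transitivity, $v+w\in\Sigma$. Hence $\Sigma=\bar C$, and both $f$ and $f^{-1}$ reverse the order.

Let $u\in f(D)$ and $v\in\bar C$, and choose $u_1\in f(D)\cap(u+v+C)$. The intersection of the order interval $[u,u_1]$ with $f(D)$ is relatively open. It is also compact, being the image of $[f^{-1}(u_1),f^{-1}(u)]$. So it is the whole interval, and it contains $u+v$. Thus $f(D)$ is an upper set.

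Upper sets are directed upwards, so $D$ and $f(D)$ are also directed downwards. Each is therefore a directed union of translates of $C$. In particular, each is convex and is the product of its projections with respect to the decomposition $C=\prod C_i$ into indecomposable cones. As $f'$ is block diagonal, $f=\prod f_i$ with $f_i$ defined on $D_i$.

\emph{Step 2: factors of dimension at least two.} Fix $u\in f_i(D_i)$ and $v\in C_i$. The sequence $x_k=f_i^{-1}(u+kv)$ decreases, and $D_i=\bigcup(x_k+C_i)$. If it is bounded, $D_i$ is a translate of $C_i$.

Suppose that it is unbounded. Then $D_i$ has a recession direction $-w_0$ with $0\ne w_0\in\bar C_i$. Take an extreme vector $w$ of $\bar C_i$ with $w\le w_0$. Then $D_i+\RR w=D_i$. The maps $u\mapsto f_i(f_i^{-1}(u)+\theta w)$, $\theta\in\RR$, are order automorphisms of $f_i(D_i)$, so they are affine by Theorem \ref{order}(i). Differentiating in $\theta$, we get
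\begin{align*}
f_i'(x)w=Af_i(x)+u_0,\qquad\text{where }\ex^{\theta A}C_i=C_i\text{ for all }\theta.
\end{align*}
The vectors $-f_i'(x)w$ are extreme and form a convex set, so they lie on one ray. Hence $A$ has rank at most one. If $A\neq0$ and $A^2=0$, then $C_i$ contains a line. If $A$ is a non-zero multiple of a projection $\pi$, then letting $\theta\to\pm\infty$ shows that $\pi$ and $I-\pi$ preserve $\bar C_i$, so $C_i$ decomposes. Therefore $A=0$, which contradicts Lemma \ref{prob}(ii).

Thus $D_i$ is a translate of $C_i$. The same argument for $f_i^{-1}$ shows that $f_i(D_i)$ is one too, so we may assume that both equal $C_i$. By Theorem \ref{order}(ii), $C_i$ is symmetric. By Theorem \ref{order}(i), $t\mapsto f_i(t^{-1})$ is affine. We may therefore assume that $f_i(t)=t^{-1}$.

\emph{Step 3: factors of dimension one.} Here $D_i$ and $f_i(D_i)$ are upper sets, so $D_i$ and $f_i$ have the shape required of a scalar block. If $f_i'$ had a period, it would be bounded. This would force $D_i=\RR$ and contradict Lemma \ref{prob}(ii). Together with Lemma \ref{std}, this shows that in every factor
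\begin{align}\label{trans}
\text{for each }y\in C_i\text{ there is }x\in D_i\text{ with }f_i'(x)-f_i'(x+y)\text{ invertible}.
\end{align}
Near such a point, $y$ and $v=f_i(x)-f_i(x+y)$ are local coordinates.

\emph{Step 4: the laws.} Fix $i$ and freeze the components $\hat x,\hat y$ of $x,y$ in the other factors. This also fixes $\hat s$ and $\hat v$, and \eqref{FE} becomes an equation on $D_i\times C_i$. We claim that its solution has the form \eqref{form}, where $\kappa=0$ if $f_i$ is not of a standard type. For $\dim C_i\geq2$ this is Theorem \ref{kol}. For $\dim C_i=1$, the function $b(y)-d(v)$ is smooth by Lemma \ref{smooth}, so $b$ is smooth by \eqref{trans}. If $b''\not\equiv0$, Theorem \ref{thFE} gives $a$ and $b$; here $\varepsilon\ge0$ because $f_i'$ has no period. If $b$ is affine, the argument following \eqref{rest} gives $a$. In both cases $a$ and $b$ determine $c$ and $d$ up to constants. This proves the claim.

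The parameters $\kappa,\ell_1,\ell_2$ might depend on the frozen variables. For $\kappa\neq0$ neither $b_0$ nor $d_0$ is affine. So $\kappa$ is determined by $b(\cdot,\hat y)$, and also by $d(\cdot,\hat v)$. By \eqref{trans}, a function of $\hat y$ which is also a function of $\hat v$ is constant. Next, \eqref{trans} shows that $\ell_1+\ell_2\circ f_i$ is constant only when $\ell_1=\ell_2=0$. So the pair $(\ell_1,\ell_2)$ is determined by $a(\cdot,\hat x)$, and also by $c(\cdot,\hat s)$. Since $(\hat x,\hat s)$ ranges over a connected open set, this pair is constant too.

Thus $a$ and $b$ are sums of functions of the separate factors, and \eqref{dens} holds in each factor. The ranges of $p$, $\ab$ and $\bb$ follow as at the end of the proof of Theorem \ref{main}.
\end{proof}

\section{Comments}\label{secC}
Under the hypotheses of either theorem, an MY triple of dimension $n\geq2$ which is not equivalent to a product is equivalent to a Jordan block. For $n=2$ the only such map is $(t,\xi)\mapsto(1/t,\xi/t)$. For $n=3$ there are two: the same formula with $\xi\in\RR^2$, and the inversion of positive definite $2\times2$ matrices.

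In particular, of the maps of type (S) only $1/x$ has an indecomposable analogue in higher dimensions. This does not conflict with the matrix Kummer property of \citet{Kou12}, which uses a non-commutative quotient in place of the difference in \eqref{UV}.

The definiteness assumption cannot simply be dropped from Theorem \ref{thFE}, as the scalar blocks with $\kappa=0$ show. We do not know whether every MY triple is equivalent to a product of blocks. A counterexample would have to violate the hypotheses of both Theorem \ref{main} and Theorem \ref{cone}. Non-smooth maps and laws without densities, such as the singular Wishart laws, are also outside the scope of this paper.

\end{document}
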